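# Termination Is Harder than Coverability for Petri Nets with Fresh Names

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a ν-Petri net (ν-PN), tokens carry names and transitions can create fresh ones. Coverability for ν-PN is complete for the double-Ackermann class $\mathbf F_{\omega\cdot2}$, while termination, boundedness and width-boundedness have only been known to be Ackermann-hard. We prove that these three problems are complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$, and hence strictly harder than coverability. With $d$ data places and any number of control places, termination and boundedness are $\mathbf F_{\omega^d+\omega}$-complete. The same method shows that termination and boundedness are $\mathbf F_{\omega^\omega}$-complete for conservative elementary object systems, and Ackermann-complete for Petri nets with just two reset arcs.

## I. Introduction

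Concurrent systems routinely create identifiers for sessions, threads or jobs. The *ν-Petri nets* (ν-PN) of Rosa-Velardo and de Frutos-Escrig [20] are a standard decidable model of such systems. Their tokens carry names, which transitions can compare for equality, copy and create afresh.

For example, consider a scheduler with $d$ work queues, in which every item is tagged with its job. The scheduler may pick a job, serve one of its items, and delegate further work to new jobs. A job is then a vector in $\mathbb N^d$, and a state is a multiset of vectors. Whether an error state can occur is a *coverability* question. Whether the work always runs out is a *termination* question.

In the neighbouring models these two questions have the same complexity. Both are complete for EXPSPACE in Petri nets [14, 18], for $\mathbf F_\omega$ in reset nets [5, 26], for $\mathbf F_{\omega^\omega}$ in unordered data nets with whole-place operations [19], and for $\mathbf F_{\omega^{\omega^\omega}}$ in ordered data nets [7]. For ν-PN, Lazić and Schmitz proved that coverability is $\mathbf F_{\omega\cdot2}$-complete [12]. For termination, boundedness and width-boundedness, the best lower bound we know of is the Ackermannian one from 2011 [20]; see also the recent account in [3]. Are these problems double-Ackermannian too? We show that they are much harder.

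**Our contributions.** The table gives an overview.

| Model | Problems | Previously | This paper |
|---|---|---|---|
| ν-PN | termination, boundedness | $\mathbf F_\omega$-hard [20], in $\mathbf F_{\omega^\omega}$ via [19] | $\mathbf F_{\omega^\omega}$-complete |
| ν-PN | width-boundedness | $\mathbf F_\omega$-hard, decidable [20, 21] | $\mathbf F_{\omega^\omega}$-complete |
| ν-PN with $d\ge1$ data places | termination, boundedness | decidable [20] | $\mathbf F_{\omega^d+\omega}$-complete |
| conservative elementary object systems | termination, boundedness | not primitive recursive [3] | $\mathbf F_{\omega^\omega}$-complete |
| nets with two resettable places | termination | EXPSPACE-hard [14], in $\mathbf F_\omega$ [5] | $\mathbf F_\omega$-complete |
| nets with two resettable places | boundedness | EXPSPACE-hard [14], decidable [4] | $\mathbf F_\omega$-complete |

(i) The main result is the lower bound for ν-PN (Theorem 3). The usual proofs of such bounds compute a large budget weakly, simulate a counter machine, and then run the first computation backwards to certify that nothing was lost. By [12], this scheme cannot take ν-PN beyond $\mathbf F_{\omega\cdot2}$. We give a ν-PN that always terminates but can produce a hyper-Ackermannian budget. We then restart the simulation forever, so that an infinite run must eventually stop losing tokens. No backward phase is needed.

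(ii) We prove matching upper bounds (Theorems 1 and 2). Together with [12], this determines the complexity of all four problems shown decidable in [20]. In particular, there is no multiply recursive reduction from termination of ν-PN to their coverability problem.

(iii) We apply the method to object systems (Theorem 4) and to nets with two resettable places (Theorem 5). With three reset arcs, boundedness is already undecidable [4].

**Notation.** Vectors are compared componentwise, and $e_i$ is the $i$-th unit vector. We write $\mathbb M(X)$ for the finite multisets over $X$. We put $m\le m'$ if some injection sends each element of $m$ to a greater or equal element of $m'$. The *size* $|m|$ of a multiset of vectors is the number of vectors plus the sum of their entries. A sequence $x_0,x_1,\dots$ is *bad* if $x_i\not\le x_j$ whenever $i<j$.

We use the fundamental sequences $(\gamma+\omega^{\beta+1})(x)=\gamma+\omega^\beta(x+1)$ and $(\gamma+\omega^\lambda)(x)=\gamma+\omega^{\lambda(x)}$, where $\lambda$ is a limit. For a strictly increasing $h$, let
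$$F_{h,0}=h,\qquad F_{h,\alpha+1}(x)=F_{h,\alpha}^{\,x+1}(x),\qquad F_{h,\lambda}(x)=F_{h,\lambda(x)}(x).$$
We omit $h$ when it is the successor function. Thus $F_1(x)=2x+1$ and $F_2(x)=2^{x+1}(x+1)-1$.

Let $\mathscr F_{<\alpha}$ consist of the functions below level $\alpha$ of the extended Grzegorczyk hierarchy. Then $\mathbf F_\alpha$ is the class of problems decidable in deterministic time $F_\alpha(p(n))$ for some $p\in\mathscr F_{<\alpha}$, and hardness refers to many-one reductions in $\mathscr F_{<\alpha}$. These classes are closed under complement and form a strict hierarchy [23].

## II. Nets with Fresh Names

Up to renaming, a name is described by how many of its tokens lie in each place. As in [12], we therefore work with multisets of vectors.

**Definition 1.** A *ν-PN* has a finite set $P$ of places, finitely many transitions, and an initial marking $m_0$. A *marking* is a finite multiset of nonzero vectors in $\mathbb N^P$, one for each name. Its *width* is the number of vectors.

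A *transition* consists of pairs of vectors $(I_1,O_1),\dots,(I_r,O_r)$ with all $I_j\neq0$, and vectors $G_1,\dots,G_s$, all in $\mathbb N^P$. It fires by choosing $r$ distinct names with vectors $v_j\ge I_j$, replacing each $v_j$ by $v_j-I_j+O_j$, and creating fresh names with vectors $G_1,\dots,G_s$. Names with the zero vector are then deleted.

The net is *terminating* if it has no infinite run, *bounded* if it has finitely many reachable markings, and *width-bounded* if the widths of these markings are bounded. The papers [3, 12] do not delete zero vectors. Our proofs for termination and boundedness also apply under that convention.

*Dimension.* A ν-PN has *dimension* $d$ if it comes with a partition of $P$ into $d$ *data places* and any number of *control places*, such that every transition preserves the total number of tokens in the control places. Every ν-PN can be viewed as having dimension $|P|$.

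*Monotonicity.* If $m\to m'$ and $m\le n$, then $n$ can fire the same transition on the matching names and reach some $n'\ge m'$. The surplus tokens survive, so $m<n$ implies $m'<n'$. That is, ν-PN are *strictly monotone*.

*Extended markings.* An extended marking may also have entries $\infty$, which addition and subtraction leave unchanged. Let ${\downarrow}m$ be the set of finite markings below $m$. Let $\mathrm{Cov}(m)$ be the set of markings that lie below a marking reachable from ${\downarrow}m$. Monotonicity gives the following standard properties.

- **(C1)** If ${\downarrow}m'\subseteq\mathrm{Cov}(m)$, then $\mathrm{Cov}(m')\subseteq\mathrm{Cov}(m)$.
- **(C2)** If $m\to m'$, then ${\downarrow}m'\subseteq\mathrm{Cov}(m)$.
- **(C3)** If $x\in{\downarrow}m$ and $x\to x'$, then $m\to m'$ for some $m'$ with $x'\in{\downarrow}m'$.

Our lower bound is easier to read as a program than as a net.

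**Definition 2.** A *pool program* of dimension $d$ has a finite nondeterministic control, finitely many *registers* holding vectors in $\mathbb N^d$, and a *pool*, which is a multiset of nonzero vectors in $\mathbb N^d$. Coordinates are numbered $0,\dots,d-1$. Initially the registers are zero and the pool is empty. The commands are:

- `R[i]++` and `R[i]--`, where the latter blocks on zero;
- `release(R)`, which adds the vector in `R` to the pool, unless it is zero, and sets `R` to zero;
- `take(R,i)`, which removes some $v$ with $v(i)>0$ from the pool, releases `R`, and sets `R` to $v-e_i$.

A *counter* is a register of which only coordinate $0$ is used. We write `loop (C)` for repeating `C` any number of times.

**Lemma 1.** *A pool program of dimension $d$ can be translated in polynomial time into a ν-PN of dimension $d$ with an isomorphic reachability graph. The width of a marking exceeds the number of pool vectors by a constant.*

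Proofs not given in the main text are in the appendix.

## III. Upper Bounds: Bad Sequences of Multisets

Rosa-Velardo bounded the length of bad sequences over $\mathbb M(\mathbb N^d)$ in [19]. We need a version that accounts separately for the control places, and we derive it by the residual method of [5, 24].

Let $N\alpha$ be the largest coefficient anywhere in the Cantor normal form of $\alpha$, exponents included. We use two results of Schmitz.

**Fact 1** ([22, Section 3], in terms of $F_{h,\alpha}$). *Let $h$ be strictly increasing with $h(x)>x$, and let $n\ge\max(1,N\alpha)$. If $\omega^\alpha>\beta_0>\dots>\beta_L$ and $N\beta_i\le h^i(n)$ for all $i$, then $h^L(n)\le F_{h,\alpha}(n)$.*

**Fact 2** ([23, Section 4]). *Let $\alpha\ge\omega$, and let $e,h,p$ be primitive recursive with $h$ strictly increasing. Every problem decidable in time $e(F_{h,\alpha}(p(n)))$ is in $\mathbf F_\alpha$.*

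### A. Termination and Boundedness

For $\pi=\omega^ec_e+\dots+\omega c_1+c_0<\omega^\omega$, put
$$X_\pi=\mathbb M(\mathbb N^e)^{c_e}\times\dots\times\mathbb M(\mathbb N^0)^{c_0}.$$
It carries the product order, and the size of a tuple is the sum of the sizes of its components. Note that $\mathbb M(\mathbb N^0)$ is $\mathbb N$. A *reflection* is a map $f$ that does not increase size and for which $f(y)\le f(y')$ implies $y\le y'$. Reflections compose, and they map bad sequences to bad sequences.

**Lemma 2.** *Let $x\in X_\pi$ with $|x|\le n$ and $N\pi\le n$. The set $\{y\in X_\pi : x\not\le y\}$ is covered by at most $n^2$ sets, each of which has a reflection into some $X_{\pi'}$ with $\pi'<\pi$ and $N\pi'\le n^2+2n$.*

Iterating the lemma turns a bad sequence into a descending sequence of ordinals.

**Proposition 1.** *Let $g$ be increasing and $h(x)=g(x)+(x+1)^2$. Let $\pi<\alpha\le\omega^\omega$ and $n\ge\max(N\pi,N\alpha)$. If $x_0,\dots,x_{L-1}$ is bad in $X_\pi$ and $|x_i|\le g^i(n)$ for all $i$, then $L$ and all $|x_i|$ are at most $F_{h,\alpha}(n)$.*

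**Theorem 1.** *Termination and boundedness of ν-PN are in $\mathbf F_{\omega^\omega}$. In any fixed dimension $d\ge1$ they are in $\mathbf F_{\omega^d+\omega}$.*

*Proof.* Unfold the runs from $m_0$ into a tree, and cut each branch at the first marking that dominates an earlier one. The net has an infinite run exactly when some branch is cut. By strict monotonicity, it is unbounded exactly when some branch is cut at a strict domination [6].

Let $K$ be the number of tokens in control places. Given a reachable marking, list the vectors of the names that have a control token, and pad the list with zero vectors to length $K$. The other names form a multiset over $\mathbb N^d$. This is a reflection into $X_\pi$ for $\pi=\omega^d+K|P|$, which is below both $\omega^d+\omega$ and $\omega^\omega$. Let $\alpha$ be the relevant one of these two ordinals.

Choose $n$, at most exponential in the input, to bound $N\pi$, $N\alpha$, $|m_0|$ and the growth in size at one step. Every branch without its last node is bad, so Proposition 1 applies with $g(x)=2x$. The tree can therefore be built in time elementary in $F_{h,\alpha}(n)$, and Fact 2 applies. ∎

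### B. Width-Boundedness

Here we add accelerations in the style of Karp and Miller [8]; see [21] for forward analyses of ν-PN. For extended markings, write $a\preceq m$ if $a\le m$ by an injection that only matches vectors with the same $\infty$-entries.

Build a tree with root $m_0$. To expand a node, process each of its successors $m$ as follows.

1. If $m$ already occurs on the branch, discard it.
2. Otherwise, if $a\preceq m$ for some $a$ of the same width on the branch, fix such an $a$ and an injection. *Accelerate* $m$ by putting $\infty$ in every entry that exceeds the matching entry of $a$.
3. Attach $m$ as a child, unless it was discarded. If now $a\preceq m$ for a proper ancestor $a$, stop and answer *no*.

If every node has been expanded, answer *yes*.

**Lemma 3.** *On a width-bounded net, the procedure does not answer no.*

**Theorem 2.** *Width-boundedness of ν-PN is in $\mathbf F_{\omega^\omega}$.*

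*Proof.* Until the procedure stops, every branch is bad for $\preceq$. Code a finite entry $j$ as $(j+1,0)$, and $\infty$ as $(0,1)$. A branch then becomes a bad sequence in $\mathbb M(\mathbb N^{2|P|})$ whose sizes grow linearly. By Proposition 1 and Fact 2, the procedure halts within the required time.

If it answers yes, then by (C3) every reachable marking lies below a node of the finite tree, so the net is width-bounded. Lemma 3 gives the converse. ∎

## IV. A Lower Bound

Our program has two phases. A *generator* produces a budget, and a *simulator* uses it to run a counter machine again and again.

Several ingredients have earlier uses. Multisets of vectors represent ordinals in [19]. Vectors are stored in anonymous tokens and rebuilt through counters in [9, 10]. Restarting a lossy simulation is a classical device of undecidability proofs [1, 4, 16]. The point here is that the generator needs no whole-place operations, because it only has to terminate and to have one good run.

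**Theorem 3.** *Termination, boundedness and width-boundedness of ν-PN are $\mathbf F_{\omega^\omega}$-hard. In any fixed dimension $d\ge1$ they are $\mathbf F_{\omega^d+\omega}$-hard.*

*Proof.* Let $\alpha$ be $\omega^\omega$ or $\omega^d+\omega$. Let $\mathcal L$ be a language decided by a deterministic Turing machine in time $F_\alpha(p(|w|))$, where $p\in\mathscr F_{<\alpha}$.

*(i) The counter machine.* Coding the two halves of the tape as numbers gives, for each input $w$, a deterministic machine $M$ with counters $y_1,y_2,y_3$. Its edges are labelled `y++`, `y--` or `y=0`. It starts and halts with all counters zero, its halting states have no outgoing edges, and it accepts exactly when $w\in\mathcal L$. If the Turing machine takes at most $t>|w|$ steps, then $M$ takes at most $2^{ct}$ steps, for a constant $c$.

Compute in unary some $n>\max(p(|w|),|w|,c)$, and put
$$B=F_2(F_2(F_\alpha(n))).$$
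For $t=F_\alpha(n)$ we have $F_2(t)\ge t^2\ge ct+1$, so $M$ halts within $B/2$ steps.

If $\alpha=\omega^\omega$, take $d=n+1$ and $k=0$. If $\alpha=\omega^d+\omega$, take $k=n+1$. In both cases $F_\alpha(n)=F_{\omega^d+k}(n)$.

*(ii) The generator.* It has counters `x`, `x'`, `c_0`, …, `c_k` and registers `A`, `D`, `T`. It uses two macros, in which the for-statement is unrolled.

```
repeat(C):  C;  loop (x--; x'++; C);  loop (x'--; x++)

copy:       for i = 0, ..., d-1:
                loop (A[i]--; T[i]++; D[i]++)
                loop (T[i]--; A[i]++)
            release(D)
```

The generator sets `x` to $n$ and `c_k` to $1$, and releases two copies of $2e_0$ into the pool. It then performs any number of the following *rounds*, in any order, before handing over to the simulator.

```
(G1)  c_j--;      repeat(c_{j-1}++)                    (1 <= j <= k)
(G2)  c_0--;      repeat(A[d-1]++);  release(A)
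(G3)  take(A,i);  repeat(A[i-1]++);  release(A)        (1 <= i < d)
(G4)  take(A,0);  repeat(copy);      release(A);  release(T)
(G5)  take(A,0);  repeat(x'++);      release(A)
```

Between rounds, `A`, `D` and `T` are zero. A *task* is a unit of some `c_j` or a vector in the pool. A unit of `c_j` has *rank* $\omega^d+j$. A vector $v$ has rank
$$\omega^{d-1}v(d-1)+\dots+\omega\,v(1)+v(0)<\omega^d.$$

*(iii) The generator has no infinite run.* Every loop inside a round begins by decrementing an entry that its body never increments. So each round is finite.

Each completed round removes one task and creates finitely many tasks of smaller rank. This is immediate for (G1), (G2), (G3) and (G5). In (G4), let $v$ be the vector taken. Outside the loop bodies of `copy`, the sum of `A` and `T` is $v-e_0$. Each call of `copy` starts with `D` zero and raises `D[i]` by at most the current value of `A[i]`. So every vector released in the round is at most $v-e_0$.

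The natural sum of $\omega^{\text{rank}}$ over all tasks therefore decreases with every round, and there are only finitely many rounds.

*(iv) The generator can produce $B$.* Suppose that, between rounds, `x` is $m$, `x'` is $0$, and a task of rank $\beta$ is present. We claim that some sequence of rounds ends with `x` equal to $F_\beta(m)$ and `x'` equal to $0$, and leaves all other tasks in place. It may leave additional tasks behind.

We use induction on $\beta\ge1$, and run all loops within a round for as long as possible. Then `repeat(C)` executes `C` exactly $m+1$ times. It also restores `x` and `x'`, unless `C` is `x'++`.

- If $\beta=1$, the task is $e_0$, and (G5) sets `x` to $2m+1=F_1(m)$.
- If $\beta=\gamma+1$ with $\gamma\ge1$, the task is a unit of `c_j` with $j\ge1$, or a vector $v\neq e_0$ with $v(0)>0$. Round (G1) or (G4) creates at least $m+1$ tasks of rank $\gamma$. Applying the induction hypothesis to $m+1$ of them in turn gives $F_\gamma^{m+1}(m)=F_\beta(m)$.
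- If $\beta$ is a limit, the task is a unit of `c_0`, or a vector $v$ whose lowest nonzero coordinate is some $i\ge1$. Round (G2) creates $(m+1)e_{d-1}$ in the first case, and (G3) creates $v-e_i+(m+1)e_{i-1}$ in the second. The new task has rank $\beta(m)$, so the induction hypothesis gives $F_{\beta(m)}(m)=F_\beta(m)$.

The three initial tasks have ranks $\omega^d+k$, $2$ and $2$. Using them in this order sets `x` to $B$.

*(v) The simulator.* It uses `x` and new counters `y_1`, `y_2`, `y_3`, `clock` and `z`. It never takes anything from the pool. It has the states of $M$, and the edges are translated as follows.

```
y++   becomes   x--; clock++;  x--; y++
y--   becomes   x--; clock++;  y--; x++
y=0   becomes   x--; clock++;  release(y)
```

In the accepting state it executes:

```
for y in y_1, y_2, y_3, clock:
    loop (y--; x++);  release(y)
z++;  release(z)
goto the initial state of M
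```

A *lap* lasts from the start of a simulation until this jump. Every lap begins with `y_1`, `y_2`, `y_3` and `clock` equal to zero.

Let $S$ be the sum of these four counters and `x`, measured between translated edges and between loop iterations. It never increases, and it decreases whenever one of the four counters is released while nonzero. Every simulated edge increments `clock`, which is at most $S$. Hence no run stays in one lap forever.

*(vi) Correctness.* Suppose that $w\in\mathcal L$. Let the generator produce $B$, and let the simulator follow the computation of $M$. After $j\le B/2$ edges, the four counters sum to at most $2j$, so the simulation does not block. The final loops can restore `x` to $B$. This lap can be repeated forever, and each repetition adds a vector to the pool. The ν-PN of Lemma 1 is then non-terminating, unbounded and not width-bounded.

Conversely, suppose that the program has an infinite run. By (iii) and (v), this run completes infinitely many laps. Since $S$ is eventually constant, there is a lap in which every simulated zero test finds its counter at zero. That lap is an accepting computation of $M$, so $w\in\mathcal L$. This holds whatever budget the generator produced.

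So if $w\notin\mathcal L$, the net terminates. It is finitely branching, so by König's lemma it is also bounded and width-bounded. The reduction is in $\mathscr F_{<\alpha}$, and $\mathbf F_\alpha$ is closed under complement. ∎

*Nets within nets.* In an *elementary object system*, each place of a system net has a type, which is a Petri net, and each token carries a marking of that type. An event removes tokens as a system transition prescribes and adds up their markings type by type. It fires specified transitions on the sums, and distributes each result arbitrarily over the produced tokens of its type. The system is *conservative* if every transition that consumes a token of some type also produces one of that type.

Di Cosmo, Mal and Prince relate these systems to ν-PN and show that their coverability problem is $\mathbf F_{\omega\cdot2}$-complete [3]. Our arguments apply to them directly.

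**Theorem 4.** *Termination and boundedness of conservative elementary object systems are $\mathbf F_{\omega^\omega}$-complete.*

## V. Nets with Two Resets

In a *reset net*, a transition consumes its input, empties the places attached to it by reset arcs, and then produces its output. We consider nets in which only two places, $u$ and $v$, have reset arcs. The other places are *ordinary*. The *place-boundedness* problem asks whether the number of tokens in a given place is bounded.

The Ackermannian lower bound of [26] uses more and more reset arcs as the input grows. With the restart method, two are enough.

**Theorem 5.** *For nets with two resettable places, termination, boundedness and place-boundedness are $\mathbf F_\omega$-complete. They are hard already for nets with two reset arcs.*

### A. Membership

Termination is in $\mathbf F_\omega$ for all reset nets [5]. For the other two problems we compute $\mathrm{Cov}(m_0)$ as a finite union of sets ${\downarrow}b$. A place is then bounded exactly when no $b$ has $\infty$ there. Properties (C1)–(C3) hold for reset nets, where a reset also empties an entry $\infty$.

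We store the ordinary places, up to a threshold, in a finite control. What remains is a *two-counter system*: a finite automaton whose edges either add a vector in $\mathbb Z^2$ to two nonnegative counters or reset one of them. Its configurations are comparable only if their states agree.

**Lemma 4.** *Given a two-counter system and an extended configuration $s$, one can compute in elementary time finitely many extended configurations $b$ such that $\mathrm{Cov}(s)=\bigcup{\downarrow}b$.*

The *height* of an extended marking is the sum of its finite entries in ordinary places. For an extended marking $m$, define a two-counter system $V_m$ with counters $u$ and $v$. Its states are the vectors over the ordinary places that have the same $\infty$-entries as $m$ and at most the height of $m$. Its edges are the net transitions between these states, each split into consuming, resetting and producing.

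Let $\mathrm{Basis}(m)$ be the output of Lemma 4 for $V_m$ and $m$, with the intermediate states dropped. We read its elements as extended markings.

Build a tree with root $m_0$. A node $m$ gets one child for each step $b\to m'$ such that $b\in\mathrm{Basis}(m)$ and $m'$ has greater height than $m$. Normally the child is $m'$. Suppose, however, that some node $a$ on the branch satisfies $a\le m'$ and has the same ordinary $\infty$-entries as $m'$. Then we fix one such $a$, and put $\infty$ in each ordinary place $p$ of the child with $a(p)<m'(p)$.

**Lemma 5.** *The tree can be built within the time bound of $\mathbf F_\omega$. The set $\mathrm{Cov}(m_0)$ is the union of the sets ${\downarrow}b$ over all nodes $m$ and all $b\in\mathrm{Basis}(m)$.*

This proves membership.

### B. Hardness

Take $\mathcal L$, $w$, $M$, $n$ and $B$ as in part (i) of the proof of Theorem 3, now with $\alpha=\omega$.

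The generator needs no pool. Put $k=n$, keep the rounds (G1), and replace the others by `c_0--; repeat(x'++)`. A unit of `c_j` now has rank $j+1$. Start with `x` equal to $n$, one unit of `c_k` and two units of `c_1`. Parts (iii) and (iv) show that this generator terminates and can produce $B$. It is a weak computer for the Ackermann function, of the kind introduced in [15].

The simulator cannot reset the counters of $M$. It therefore also records them as the exponents of $p_1=2$, $p_2=3$ and $p_3=5$ in $u$. Weak multiplication of such a prime encoding by means of resets also appears in [25]. Define:

```
scale(a,b,r):  u -= r;  v += r
               loop (u -= b; v += a);  reset(u)
               loop (v--; u++);        reset(v)

test_i:        scale(p_i, p_i, r)  for some r with 0 < r < p_i
```

We only call `scale` with $r=0$ or $a=b$, and $v$ is zero before and after every call. A call is *exact* if both resets find their places empty. A call replaces $u$ by a value at most $(a/b)u$, with equality precisely when it is exact. An exact call is possible precisely when $u\equiv r\pmod b$.

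The simulator sets $u$ to $1$ and then runs laps. A lap starts with `test_1; test_2; test_3`, and then follows edges of $M$ from its initial state.

```
y_i++   becomes   x--; clock++;  x--; y_i++;  scale(p_i, 1, 0)
y_i--   becomes   x--; clock++;  y_i--; x++;  scale(1, p_i, 0)
y_i=0   becomes   x--; clock++;  test_i
```

In the accepting state it executes `loop (clock--; x++); z++` and starts the next lap.

If $w\in\mathcal L$, then with budget $B$ there is a lap that follows $M$ with exact calls. Since $M$ halts with all counters zero, this lap can restore every counter except `z`. So there is an infinite run along which `z` is unbounded.

Conversely, consider any infinite run. The sum $S$ of `x`, `clock` and the `y_i` is now constant, so again the run completes infinitely many laps. Between translated edges and tests, the natural number
$$\Phi=u\cdot\prod_{i=1}^3p_i^{\,S-y_i}$$
never increases, and it decreases with every inexact call. Hence some lap contains only exact calls.

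The initial tests of that lap show that $u$ is divisible by no $p_i$; in particular $u\neq0$. From then on, an increment raises the exponent of $p_i$ in $u$ by one. A decrement finds the exponent positive and lowers it by one, and a zero test finds it zero. The exponents thus trace an accepting computation of $M$, so $w\in\mathcal L$. If $w\notin\mathcal L$, the net therefore terminates, and König's lemma bounds all its places.

Finally, implement `reset(u)` as a subroutine with a single reset transition, keeping the return address in ordinary places, and do the same for `reset(v)`. The resulting net has two reset arcs. This completes the proof of Theorem 5. ∎

## VI. Related Work

**Nets with data.** Lazić et al. introduced data nets and proved non-elementary lower bounds for unordered data [10]. The exact complexities in [7] and [19] are for models with an order on the data or with whole-place operations, and ν-PN have neither. Rosa-Velardo and de Frutos-Escrig obtained their Ackermannian bounds by simulating resets with fresh names [20], and our simulator uses `release` in the same way. The new strength comes from the generator, which takes released names back as further tasks.

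**Lower bounds by weak computation.** The forward-and-backward scheme of [26] also underlies [7, 12, 19]. It yields hardness of coverability, so it cannot separate coverability from termination. Our generator is a hydra game in which the heads may be attacked in any order. Lazić, Ouaknine and Worrell use hydra games for an Ackermannian lower bound in metric temporal logic [11]. Finite reachability sets of hyper-Ackermannian size are known for pushdown vector addition systems [13].

**Reset nets.** Dufourd, Jančar and Schnoebelen located the decidability frontier of boundedness between two and three resettable places [4]. A coverability-tree procedure for place-boundedness with two such places is mentioned in [27]. We claim only the complexity bounds in Theorem 5 as new.

**Future Directions.** In fixed dimension $d$, we have shown that width-boundedness is $\mathbf F_{\omega^d+\omega}$-hard, but we have not matched this from above. We have also not treated nets with a single resettable place.

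## References

1. P. A. Abdulla and B. Jonsson. Undecidable verification problems for programs with unreliable channels. *Inf. Comput.* 130, 1996.
2. M. Blondin, A. Finkel, S. Göller, C. Haase and P. McKenzie. Reachability in two-dimensional vector addition systems with states is PSPACE-complete. *LICS*, 2015.
3. F. Di Cosmo, S. Mal and T. Prince. The complexity of coverability-like problems in elementary object systems: data-nets to the rescue. arXiv:2608.29764, 2026.
4. C. Dufourd, P. Jančar and Ph. Schnoebelen. Boundedness of reset P/T nets. *ICALP*, 1999.
5. D. Figueira, S. Figueira, S. Schmitz and Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. *LICS*, 2011.
6. A. Finkel and Ph. Schnoebelen. Well-structured transition systems everywhere! *Theor. Comput. Sci.* 256, 2001.
7. S. Haddad, S. Schmitz and Ph. Schnoebelen. The ordinal-recursive complexity of timed-arc Petri nets, data nets, and other enriched nets. *LICS*, 2012.
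8. R. M. Karp and R. E. Miller. Parallel program schemata. *J. Comput. Syst. Sci.* 3, 1969.
9. J. Kochems and C.-H. L. Ong. Decidable models of recursive asynchronous concurrency. arXiv:1410.8852, 2014.
10. R. Lazić, T. Newcomb, J. Ouaknine, A. W. Roscoe and J. Worrell. Nets with tokens which carry data. *Fundam. Inform.* 88, 2008.
11. R. Lazić, J. Ouaknine and J. Worrell. Zeno, Hercules, and the Hydra: safety metric temporal logic is Ackermann-complete. *ACM Trans. Comput. Log.* 17, 2016.
12. R. Lazić and S. Schmitz. The complexity of coverability in ν-Petri nets. *LICS*, 2016.
13. J. Leroux, M. Praveen and G. Sutre. Hyper-Ackermannian bounds for pushdown vector addition systems. *CSL-LICS*, 2014.
14. R. J. Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.
15. E. W. Mayr and A. R. Meyer. The complexity of the finite containment problem for Petri nets. *J. ACM* 28, 1981.
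16. R. Mayr. Undecidable problems in unreliable computations. *Theor. Comput. Sci.* 297, 2003.
17. D. C. Oppen. A $2^{2^{2^{pn}}}$ upper bound on the complexity of Presburger arithmetic. *J. Comput. Syst. Sci.* 16, 1978.
18. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theor. Comput. Sci.* 6, 1978.
19. F. Rosa-Velardo. Ordinal recursive complexity of unordered data nets. *Inf. Comput.* 254, 2017.
20. F. Rosa-Velardo and D. de Frutos-Escrig. Decidability and complexity of Petri nets with unordered data. *Theor. Comput. Sci.* 412, 2011.
21. F. Rosa-Velardo, M. Martos-Salgado and D. de Frutos-Escrig. Accelerations for the coverability set of Petri nets with names. *Fundam. Inform.* 113, 2011.
22. S. Schmitz. Complexity bounds for ordinal-based termination. *RP*, 2014. arXiv:1407.5896.
23. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8, 2016.
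24. S. Schmitz and Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. *ICALP*, 2011.
25. S. Schmitz and G. Zetzsche. Coverability is undecidable in one-dimensional pushdown vector addition systems with resets. *RP*, 2019.
26. Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. *MFCS*, 2010.
27. ReLaX. Summary of Kunal Mittal's internship, 2017. https://relax.lmf.cnrs.fr/?p=132.

## Appendix

### A. Proofs for Section II

*Proof of Lemma 1.* Use one control place for each program location, one for each register, and $d$ data places. A dedicated name has a single token, which marks the current location. Each register place holds one token, and these tokens have distinct names. The value of a register is the vector of its name in the data places. All remaining names form the pool.

Each command becomes one transition. It moves the location token and binds the name of every register by removing its register token. It puts these tokens back, except as stated below.

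- An increment or decrement adds or removes a data token of the register's name.
- For `release(R)`, the token of `R` goes to a fresh name.
- For `take(R,i)`, the transition binds one more name, removes one of its tokens from data place $i$, and gives it the token of `R`. Bound names are distinct, so this name comes from the pool.

These transitions maintain the representation, match the steps of the program exactly, and preserve the number of control tokens. ∎

### B. Proofs for Section III

*Proof of Lemma 2.* Suppose that $x\not\le y$. Then $x_\ell\not\le y_\ell$ in some component $\ell$, of type $\mathbb M(\mathbb N^e)$ say. Let $x_\ell$ have $m$ vectors. If each of them had at least $m$ vectors of $y_\ell$ above it, a greedy choice would embed $x_\ell$ in $y_\ell$. So there are $v\in x_\ell$ and $j<m$ such that exactly $j$ vectors of $y_\ell$ are at least $v$.

Let $Y_{\ell,v,j}$ be the set of all $y$ with this last property. There are at most $m^2$ such sets for component $\ell$, and so at most $n^2$ in all.

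Map $y\in Y_{\ell,v,j}$ as follows. Keep all components other than $\ell$. List the $j$ vectors above $v$, in any order, as $ej$ numbers. For each remaining vector $w$ of $y_\ell$, let $i$ be the first coordinate with $w(i)<v(i)$. Delete this coordinate, and put the result in a new multiset indexed by $(i,w(i))$. There are $\sum_iv(i)\le n$ such indices, and none if $e=0$.

The map does not increase size. If the images of $y$ and $y'$ are ordered, then restoring the deleted coordinates shows that $y\le y'$. So the map is a reflection into $X_{\pi'}$, where $\pi'$ is obtained from $\pi$ by replacing one $\omega^e$ with at most $n$ copies of $\omega^{e-1}$ and $ej\le n^2$ units. Hence $\pi'<\pi$ and $N\pi'\le n^2+2n$. ∎

*Proof of Proposition 1.* A *cell* is a subset of $X_\pi$ together with a reflection into some $X_{\pi'}$. Its *weight* is $\omega^{\pi'}$. For $0\le i\le L$ we build a finite family of cells that covers
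$$\{y : x_0\not\le y,\ \dots,\ x_{i-1}\not\le y\},$$
and let $\beta_i$ be the natural sum of their weights. We start with the single cell $X_\pi$, so $\beta_0=\omega^\pi<\omega^\alpha$ and $N\beta_0\le n$.

Since the sequence is bad, $x_i$ lies in some cell $(Y,f)$ of the $i$-th family. Every $y\in Y$ with $x_i\not\le y$ satisfies $f(x_i)\not\le f(y)$. Apply Lemma 2 to $f(x_i)$, and replace this cell by the preimages under $f$ of the resulting sets. Then $\beta_{i+1}<\beta_i$.

Put $b=h^i(n)$ and assume $N\beta_i\le b$. Since $|f(x_i)|\le b$, we add at most $b^2$ cells, whose exponents have norm at most $b^2+2b$. So $N\beta_{i+1}\le h(b)$. Fact 1 now gives $h^L(n)\le F_{h,\alpha}(n)$, and $h^L(n)$ bounds both $L$ and every $|x_i|$. ∎

*Proof of Lemma 3.* Let the net be width-bounded. We first observe:

(∗) If ${\downarrow}a\subseteq\mathrm{Cov}(m_0)$, ${\downarrow}m\subseteq\mathrm{Cov}(a)$ and $a\le m$, then $a$ and $m$ have the same width.

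Otherwise $m\ge a^{(1)}$, where $a^{(k)}$ is $a$ together with $k$ further names that all have some fixed unit vector. Additional names can stay idle during a run. So ${\downarrow}a^{(k+1)}\subseteq\mathrm{Cov}(a^{(k)})$ for all $k$. By (C1), $\mathrm{Cov}(m_0)$ then contains markings of every width, a contradiction.

Next we show, by induction along the construction, that every child $m'$ of a node $n$ satisfies ${\downarrow}m'\subseteq\mathrm{Cov}(n)$. For a child that was not accelerated, this is (C2).

Suppose that $m'$ comes from a successor $m$ of $n$ by acceleration against $a$. Then $a$ and $m$ have equally many $\infty$-entries. Firing preserves this number and acceleration increases it. So the path from $a$ to $m$ is a run without accelerations.

Write $a$ as $a_1,\dots,a_w$ and $m$ as $a_1+\delta_1,\dots,a_w+\delta_w$, according to the chosen injection, with $\delta_i$ zero at the $\infty$-entries of $a_i$. Put $\psi(i)=j$ if the name that starts with $a_i$ is never deleted and ends with $a_j+\delta_j$. Then $\psi$ is a partial injection. For a tuple $\varepsilon$ of $w$ vectors, let $(\psi\varepsilon)_j=\varepsilon_{\psi^{-1}(j)}$, or zero if $\psi^{-1}(j)$ is undefined.

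Replaying the run from $a+\varepsilon$ leads to $a+\delta+\psi\varepsilon$, together with one leftover name for each $i$ outside the domain of $\psi$ with $\varepsilon_i\neq0$. So $k$ repetitions from $a$ produce the surplus
$$\delta+\psi\delta+\dots+\psi^{k-1}\delta.$$

Suppose that some $i$ with $\delta_i\ne0$ lies on no cycle of $\psi$. Its orbit then leaves the domain of $\psi$, and some repetition produces a leftover name. This contradicts (∗). Hence $\psi^{w!}\delta=\delta$, and $k\cdot w!$ repetitions reach at least $a+k\delta$. Using $a\le m$, we get
$${\downarrow}m'=\bigcup_k{\downarrow}(a+k\delta)\subseteq\mathrm{Cov}(a)\subseteq\mathrm{Cov}(m)\subseteq\mathrm{Cov}(n).$$

Finally, suppose that step 3 finds $a\preceq m$. By the induction, (C1) and (∗), the two markings have the same width, and so equally many $\infty$-entries. Thus $m$ was not accelerated. But then step 1 or step 2 would have applied to it, a contradiction. ∎

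### C. Proofs for Section IV

*Proof of Theorem 4.* A marking is an element of some $X_\pi$, with one factor $\mathbb M(\mathbb N^e)$ for each system place whose type has $e$ places. The system is finitely branching, and a step increases the size by a bounded amount.

It is also strictly monotone. A larger marking fires the same event and gives the surplus of each consumed type to a produced token of that type, which exists by conservativity. The difference in size is preserved. So the proof of Theorem 1 applies with $\alpha=\omega^\omega$.

For hardness we implement the program of Theorem 3. Use one object net with $d$ places, and with an increment and a decrement transition for each place. Every register is a system place holding one token of this type, and the pool is a further such place. Program locations are places whose type is the empty net.

- An increment or decrement consumes and reproduces the register's token while firing the corresponding object transition.
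- The command `release(R)` moves the token of `R` to the pool. A second event, which consumes no token of this type, then puts a token in `R`. That token is necessarily empty.
- The program calls `take(A,i)` only when `A` is zero. So this command can merge the token of `A` with one pool token, decrement place $i$, and put the result in `A`.

All these events are conservative. Empty tokens may accumulate in the pool, but they can never be taken. Part (vi) of the proof of Theorem 3 therefore applies. ∎

### D. Proofs for Section V

*Proof of Lemma 4.* By [2, Theorem 1], the reachability relation of a two-dimensional VASS is the union of the relations given by its linear path schemes $\rho_0\sigma_1^*\rho_1\cdots\sigma_k^*\rho_k$ of length polynomial in the number of states and the largest update. Each scheme has an existential Presburger definition, since nonnegativity need only be checked in the first and last iteration of each cycle. So reset-free reachability has a Presburger formula computable in elementary time.

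Consider families $Z=(Z_t)$ of initial segments of $\mathbb N$, one for each reset edge $t$. A segment may be empty or all of $\mathbb N$, and is coded by one number. A *$Z$-source* is a configuration that lies in ${\downarrow}s$, or that results from a reset edge $t$ with the other counter in $Z_t$. Call $Z$ *closed* if, whenever a reset-free run from a $Z$-source reaches the start state of a reset edge $t$, the counter not reset by $t$ has its value in $Z_t$.

Let $Z^*_t$ be the downward closure of the values of that counter at the firings of $t$ in runs from ${\downarrow}s$. By monotonicity, $Z^*$ is closed. By induction on the number of resets in a run, it is contained in every closed family. Moreover, $\mathrm{Cov}(s)$ is the downward closure of the configurations reachable without resets from $Z^*$-sources.

Being the least closed family is a Presburger condition on the codes. So $\mathrm{Cov}(s)$ has a Presburger formula of elementary size. So does the set of codes of the maximal extended configurations $b$ with ${\downarrow}b\subseteq\mathrm{Cov}(s)$. This set is finite, and its sets ${\downarrow}b$ cover $\mathrm{Cov}(s)$. Quantifier elimination takes elementary time [17], so we can list its elements in elementary time. ∎

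*Proof of Lemma 5.*

*Running time.* Along a branch, ordinary $\infty$-entries are never lost, and the height increases for as long as they stay the same. So whenever the acceleration rule applies, $a$ has smaller height than $m'$ and a new $\infty$-entry appears. It follows that no branch has a node $a$ and a later node $m$ with the same $\infty$-entries and $a\le m$.

Under the coding in the proof of Theorem 2, each branch is therefore bad in $\mathbb N^{2|P|}=X_{2|P|}$. By Lemma 4, the children of $m$ are computed in time elementary in the sizes of $m$ and the net. Proposition 1, with $\alpha=\omega$ and an elementary $g$, and Fact 2 give the time bound.

*Soundness.* Runs of $V_m$ are runs of the net on extended markings. So ${\downarrow}b\subseteq\mathrm{Cov}(m)$ for every $b\in\mathrm{Basis}(m)$. By (C1), it remains to show that the downward closure of every child of $m$ lies in $\mathrm{Cov}(m)$. We use induction along the branch. For $m'$ itself, this follows from (C2).

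Suppose that $m'$ is accelerated against $a$. Let $\delta$ be $m'-a$ on the finite ordinary entries, and zero elsewhere. By induction, ${\downarrow}m'\subseteq\mathrm{Cov}(a)$. Ordinary places are never reset, so
$${\downarrow}(m'+k\delta)\subseteq\mathrm{Cov}(a+k\delta)\quad\text{for all }k.$$
Since $a+(k+1)\delta\le m'+k\delta$, induction on $k$ and (C1) put all these sets inside $\mathrm{Cov}(a)$. Their union is the downward closure of the child. Finally, $a\le m'$ gives $\mathrm{Cov}(a)\subseteq\mathrm{Cov}(m)$.

*Completeness.* Let $U$ be the union in the statement. It contains ${\downarrow}m$ for every node $m$, and hence $m_0$. Let $x\in{\downarrow}b$ with $b\in\mathrm{Basis}(m)$, and let $x\to x'$. By (C3), $b\to b'$ with $x'\in{\downarrow}b'$.

If the height of $b'$ is at most that of $m$, then this step belongs to $V_m$, and $x'$ lies below an element of $\mathrm{Basis}(m)$. Otherwise $m$ has a child above $b'$. In both cases $x'\in U$. So $U$ contains every reachable marking, and it is downward closed. ∎
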